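\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\qcoh}{\mathrm{qcoh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dbc}{D^b_{\mathrm{coh}}}
\newcommand{\Dco}{D^{\mathrm{co}}}
\newcommand{\Dabs}{D^{\mathrm{abs}}}
\newcommand{\Dfg}{D^{\mathrm{abs}}_{\mathrm{fg}}}
\newcommand{\modu}{\textup{-mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
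\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Loc}{Loc}

\title{$\mathbb{Z}/2$-periodic Koszul duality via d\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toda's $\Z/2$-periodic Koszul duality theorem.
It describes matrix factorizations of a fiberwise linear function both
as a coderived category and as a singular support quotient. We show
that all three categories are generated by coherent sheaves on the
classical zero locus, where the comparison is elementary. The
$\C^{\ast}$-equivariant Koszul duality and its compatibility with
supports are not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A section $s$ of a vector bundle $V$ on a smooth affine $\C$-scheme $Y$
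has a derived zero locus $\fU$, and it also defines a function
\begin{align*}
w\colon V^{\vee}\to\C,\quad w(y,v)=\langle s(y),v\rangle .
\end{align*}
By the work of Isik, Shipman, Hirano and
Toda~\cite{Isik,Ship,Hir,TodDT}, the category $\Dbc(\fU)$ is equivalent
to that of $\C^{\ast}$-equivariant matrix factorizations of $w$.
In~\cite{Tod}, Toda obtained two descriptions of the $\Z/2$-periodic
category of factorizations, where no equivariance is imposed. One of
them is the local model of his $\Z/2$-periodic Donaldson-Thomas
categories for local surfaces. The purpose of this paper is to give a
simpler proof of these descriptions.

\subsection{$\Z/2$-periodic Koszul duality}
We prove the following result, which is~\cite[Theorem~1.1]{Tod}.

\begin{thm}\emph{(Theorem~\ref{thm:main})}\label{thm:intro}
We have equivalences
\begin{align*}
\MF^{\Z/2}_{\qcoh}(V^{\vee},w)\xrightarrow{\Psi_{\epsilon}}
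\Ind\Dbc(\fU_{\epsilon})/\Ind\cC_{\Crit(w)\times\{0\}}
\xrightarrow{\Upsilon}\Dco(\oO_{\fU}\modu^{\Z/2}).
\end{align*}
Together with their composition $\Psi^{\Z/2}$, they induce a
commutative diagram
\begin{align}\label{dia:intro}
\xymatrix{
\MF^{\Z/2}_{\coh}(V^{\vee},w)\ar[r]\ar[d]_-{\Psi_{\epsilon}}^-{\sim} &
\overline{\MF}^{\Z/2}_{\coh}(V^{\vee},w)\ar[d]^-{\Psi^{\Z/2}}_-{\sim}\\
\Dbc(\fU_{\epsilon})/\cC_{\Crit(w)\times\{0\}}\ar[r]^-{\Upsilon} &
\overline{D}^{\mathrm{abs}}(\oO_{\fU}\modu^{\Z/2}_{\mathrm{fg}})
}
\end{align}
whose rows are fully-faithful functors with dense images.
\end{thm}

Here $\fU_{\epsilon}=\fU\times\Spec\C[\epsilon]$ for $\epsilon$ of
degree $-1$. Singular supports on $\fU_{\epsilon}$ are subsets of
$\Crit(w)\times\mathbb{A}^1$, and $\cC_Z$ denotes the subcategory of
objects with singular support in $Z$. The symbols $\Dco$ and $\Dabs$
stand for Positselski's coderived and absolute derived categories, and
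a bar denotes idempotent completion. Our argument also shows that the
right vertical arrow is an equivalence before idempotent completion.

\subsection{Idea of the proof}
Let $\uU\subset Y$ be the classical zero locus of $s$. There are
explicit functors
\begin{align*}
\Ind\Dbc(\fU_{\epsilon})\xrightarrow{\Upsilon}
\Dco(\oO_{\fU}\modu^{\Z/2})\xrightarrow{\Phi}
\MF^{\Z/2}_{\qcoh}(V^{\vee},w)
\end{align*}
with explicit right adjoints, and the first category is generated by
$\Coh(\uU)$. The counit for $\Upsilon$ is invertible because of a single
short exact sequence. So the second category is also generated by
$\Coh(\uU)$, and both units can be tested on a sheaf $H\in\Coh(\uU)$.
On such a sheaf the section $s$ drops out of the formulas. What remains
is $H$ tensored with the Tate complex of $\C[\epsilon]$ in the case of
$\Upsilon$, and with the Koszul complex of $V$ in the case of $\Phi$.

For essential surjectivity, we homogenize a coherent factorization and
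filter it by truncations. Each subquotient is either contractible or a
shifted pull-back of a sheaf on $\uU$. No direct summands are taken,
which is why the left column of (\ref{dia:intro}) needs no idempotent
completion.

\subsection{Relation to earlier works}
In~\cite{Tod}, the two dualities are proved by different methods.
For $\Psi^{\Z/2}$, two convolution kernels, on
$V^{\vee}\times_Y V^{\vee}$ and on $\fU\times_Y\fU$, are identified with
the diagonals, and flat resolutions over Gorenstein rings are used. For
$\Psi_{\epsilon}$, four theorems are combined: the equivariant Koszul
duality for $\fU_{\epsilon}$, the correspondence of supports with
singular supports~\cite[Proposition~2.3.9]{TodDT}, the localization
theorem for factorizations~\cite{EP}, and the fact that factorizations
are supported on the critical locus. None of these steps is needed
here. We quote only the general facts stated in
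Section~\ref{sec:back}, which also underlie the proof in~\cite{Tod}.
The equivariant duality becomes a by-product (see
Remark~\ref{rmk:graded}).

The functors $\Phi$, $\Psi^{\Z/2}$ and $\Upsilon$ are those
of~\cite{Tod}. So is the device of proving coacyclicity by lifting to a
bounded below $\Z$-graded module, which is applied there to a kernel.
Koszul duality through adjoint functors on coderived categories is due
to Positselski~\cite[Section~6]{Pos}. Graded versions over a base
include~\cite{MR}, \cite[Appendix~H]{AG} and Martin's curved BGG
correspondence (see~\cite{LP}). The description of a quotient category
by inverting a degree two variable appears in~\cite{Isik} and, as a Tate
construction, in~\cite{Pre}. The object we truncate in
Proposition~\ref{prop:gen} is a system of higher homotopies in the sense
of Shamash and Eisenbud~\cite{Sha,Eis}, regarded as a graded
factorization as in~\cite{BW}. Our contribution is the reduction of the
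whole of Theorem~\ref{thm:intro} to $\Coh(\uU)$.

\subsection{Notation and convention}
We write $Y=\Spec R$ and identify $V$ with its $R$-module of sections.
Then $\uU=\Spec R/I$ for the ideal $I=\langle s,V^{\vee}\rangle$. We set
\begin{align*}
A=\oO_{\fU}={\textstyle\bigwedge_R}V^{\vee},\quad
A_{\epsilon}=A\otimes_{\C}\C[\epsilon],\quad
S=\oO_{V^{\vee}}=\Sym_R V .
\end{align*}
Here $\theta\in V^{\vee}$ has degree $-1$ and
$d_A\theta=\langle s,\theta\rangle$. We place $V$ in degree $2$, so that
$w=s\in V\subset S$ has degree $2$. We write
$\id_V=\sum_i x_i\otimes\theta_i\in V\otimes_R V^{\vee}$. The letters
$t,u$ denote variables of degree $2$, and
$M[t^{\pm1}]=M\otimes_{\C}\C[t^{\pm1}]$.

Subcategories are full and closed under isomorphisms. For a class of
objects $\gG$, we denote by $\langle\gG\rangle$ its closure under shifts
and cones (but not direct summands), and by $\Loc(\gG)$ its closure
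under shifts, cones and arbitrary direct sums. A subcategory is dense if
every object is a direct summand of one of its objects.

\section{Some background}\label{sec:back}
In this section, we state the general results that we quote, and express
the categories in Theorem~\ref{thm:intro} in terms of $\Z$-graded
modules.

\subsection{Review of derived categories}\label{subsec:dcat}
Let $\Lambda$ be a commutative $\Z$-graded dg-algebra with a closed
element $c$ of degree $2$, which is zero unless specified. By a
\textit{$\Lambda$-module} we mean a graded module $M$ with a degree one
map $d_M$ satisfying the Leibniz rule and $d_M^2=c$. A module is
\textit{coacyclic} if, in the homotopy category, it lies in the closure
of the totalizations of short exact sequences under shifts, cones and
direct sums. The quotient by coacyclic modules is $\Dco(\Lambda)$.
Similarly $\Dfg(\Lambda)$ is the homotopy category of finitely generated
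modules, divided by the thick subcategory generated by the totalizations
of their short exact sequences.

Short exact sequences of modules give distinguished triangles in these
categories. If $M$ is the union of submodules
$0=M_0\subset M_1\subset\cdots$, then the telescope sequence
$0\to\bigoplus M_n\to\bigoplus M_n\to M\to0$ shows that
\begin{align}\label{tel}
M\in\Loc(M_{n+1}/M_n : n\ge0)\subset\Dco(\Lambda).
\end{align}
A dg-functor which is exact and commutes with direct sums preserves
coacyclic modules. Hence an adjoint pair of such functors descends to
the coderived categories, with the same unit and counit.

\begin{thm}\emph{(\cite[Sections~3.11, 3.6, 3.4]{Pos})}\label{thm:Pos}
Let $\Lambda$ be noetherian as a graded ring.
\begin{enumerate}
\item[(i)] The functor $\Dfg(\Lambda)\to\Dco(\Lambda)$ is
fully-faithful, and its image is a set of compact generators.
\item[(ii)] If the graded ring $\Lambda$ has finite global dimension,
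every coacyclic module lies in the thick subcategory generated by
totalizations of short exact sequences.
\item[(iii)] If $c=0$ and $\Lambda^{>0}=0$, then bounded below acyclic
modules are coacyclic, and the functor from $\Dco(\Lambda)$ to the usual
derived category is fully-faithful on bounded below modules.
\end{enumerate}
\end{thm}

\begin{thm}\emph{(\cite[Section~2]{Nee})}\label{thm:Nee}
Let $\tT$ be a compactly generated triangulated category and
$\tT^{\mathrm{cp}}$ its subcategory of compact objects.
\begin{enumerate}
\item[(i)] If a triangulated subcategory $\gG\subset\tT^{\mathrm{cp}}$
generates $\tT$, then $\tT=\Loc(\gG)$ and $\tT^{\mathrm{cp}}$ is the
idempotent completion of $\gG$.
\item[(ii)] For a thick subcategory $\cC\subset\tT^{\mathrm{cp}}$, the
quotient functor $\tT\to\tT/\Loc(\cC)$ commutes with direct sums, and
$\tT^{\mathrm{cp}}/\cC\to\tT/\Loc(\cC)$ is fully-faithful.
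\end{enumerate}
\end{thm}

By the five lemma, a morphism between triangulated functors commuting
with direct sums is invertible on $\Loc(\gG)$ once it is invertible on
$\gG$. We refer to this as \textit{d\'evissage}.

\subsection{Review of factorization categories}
The functor $N\mapsto N/(t-1)N$ identifies $\Z$-graded modules over
$\Lambda[t^{\pm1}]$ with $\Z/2$-graded modules over $\Lambda$, and
respects finite generation. Therefore we have
\begin{align*}
\Dco(\oO_{\fU}\modu^{\Z/2})&=\Dco(A[t^{\pm1}]), &
\Dabs(\oO_{\fU}\modu^{\Z/2}_{\mathrm{fg}})&=\Dfg(A[t^{\pm1}]),\\
\MF^{\Z/2}_{\qcoh}(V^{\vee},w)&=\Dco(S[t^{\pm1}],w), &
\MF^{\Z/2}_{\coh}(V^{\vee},w)&=\Dfg(S[t^{\pm1}],w).
\end{align*}
These are the definitions used in~\cite{Tod}, except that
$\MF_{\qcoh}^{\Z/2}$ is defined there without closing under direct sums.
This makes no difference by Theorem~\ref{thm:Pos} (ii).

\subsection{Singular supports of (ind) coherent sheaves}
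We regard $H\in\Coh(\uU)$ as a module over $A$ or $A_{\epsilon}$
concentrated in degree zero. Thus $d$, $V^{\vee}$, $\epsilon$ and $I$ all
act on $H$ by zero. An object of $\Dbc(\fU)$ or $\Dbc(\fU_{\epsilon})$
is a finite extension of its shifted cohomologies, so it lies in
$\langle\Coh(\uU)\rangle$.

Finitely generated $A_{\epsilon}$-modules are bounded, so
$\Dfg(A_{\epsilon})\to\Dbc(\fU_{\epsilon})$ is fully-faithful by
Theorem~\ref{thm:Pos} (i), (iii). Its image contains $\Coh(\uU)$, so it
is an equivalence. The category $\Dbc(\fU_{\epsilon})$ is idempotent
complete, being thick in the derived category of $A_{\epsilon}$. Hence
it is the subcategory of compact objects of $\Dco(A_{\epsilon})$, and we
obtain the standard identification (cf.~\cite[Appendix~H]{AG})
\begin{align}\label{gen:ind}
\Ind\Dbc(\fU_{\epsilon})=\Dco(A_{\epsilon})=\Loc(\Coh(\uU)).
\end{align}

We need two properties of singular supports on quasi-smooth affine
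derived schemes. First, on a product of two such schemes,
$\Ind\cC_{Z_1\times Z_2}$ is generated by the objects
$F_1\boxtimes F_2$ with $F_i\in\cC_{Z_i}$~\cite[Lemma~4.6.4]{AG}.
Second, a coherent complex has singular support in the zero section if
and only if it is perfect~\cite[Theorem~4.2.6]{AG}. From now on we write
$\cC=\cC_{\Crit(w)\times\{0\}}$. Since $\cC_{\Crit(w)}$ is the whole of
$\Dbc(\fU)$, these properties give
\begin{align}\label{gen:C}
\Ind\cC=\Loc(\cC)=\Loc(H\otimes_{\C}\C[\epsilon] : H\in\Coh(\uU)).
\end{align}
Singular supports enter the proof only through (\ref{gen:C}).

\section{$\Z/2$-periodic Koszul duality}
In this section, we find generators of the factorization category, study
the functors $\Upsilon$ and $\Phi$, and then deduce
Theorem~\ref{thm:intro}.

\subsection{Generators of the factorization category}
For $H\in\Coh(\uU)$, the element $w$ annihilates
$S[t^{\pm1}]\otimes_R H$. So this module is a factorization of $w$ with
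zero differential.

\begin{prop}\label{prop:gen}
We have
\begin{align*}
\MF^{\Z/2}_{\coh}(V^{\vee},w)
=\langle S[t^{\pm1}]\otimes_R H : H\in\Coh(\uU)\rangle .
\end{align*}
\end{prop}
\begin{proof}
Let $P$ be an $(S[t^{\pm1}],w)$-module with finitely many homogeneous
generators $p_j$. The $S[t]$-submodule $Q$ generated by the $p_j$ and
$dp_j$ is preserved by $d$, and $Q[t^{-1}]=P$. As inverting $t$ is
exact, it suffices to show that every $Q\in\Dfg(S[t],w)$ lies in
$\langle S[t]\otimes_R H : H\in\Coh(\uU)\rangle$.

We first reduce to the case that $Q$ is projective as a graded module.
Take a surjection $\pi\colon F\to Q$ from a graded free module of finite
rank. The module $F\oplus F[-1]$ with differential
$(f,f')\mapsto(wf',f)$ surjects onto $Q$ by the closed map
$(f,f')\mapsto\pi f+d\pi f'$. If $Q$ is not projective, the kernel has
smaller projective dimension. Since $S[t]$ has finite global dimension,
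the reduction follows by induction.

So let $Q$ be projective. Let $J=(V,t)\subset S[t]$ be the ideal of
elements of positive degree, and set $E=Q/JQ$. As $w\in J$, this is a
bounded complex of finitely generated projective $R$-modules. We denote
its differential by $\delta$, and its coboundaries and cocycles by
$B^k\subset Z^k\subset E^k$. By the graded Nakayama lemma, a graded
$R$-linear section of $Q\to E$ identifies $Q$ with $S[t]\otimes_R E$ as
a graded module. Since $J$ lies in degrees $\ge2$, we have
\begin{align}\label{lower}
d(1\otimes e)-1\otimes\delta e\in S[t]\otimes_R E^{<k},\quad e\in E^k .
\end{align}
We apply the exact functor $S[t]\otimes_R(-)$ to the finite filtration
of $E$ given by
\begin{align*}
\cdots\subset E^{<k}\oplus B^k\subset E^{<k}\oplus Z^k
\subset E^{<k+1}\oplus B^{k+1}\subset\cdots .
\end{align*}
By (\ref{lower}), the resulting filtration of $Q$ is preserved by $d$.
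It has two kinds of subquotients.

The first kind is $S[t]\otimes_R(E^k/Z^k\oplus B^{k+1})$. By
(\ref{lower}), $d$ maps the first summand isomorphically onto the second
by $\delta$, and maps the second into the first. So $\delta^{-1}$,
extended by zero on the first summand, is a contracting homotopy.

The second kind is $S[t]\otimes_R H[-k]$ with $H=Z^k/B^k$, on which
$d=0$ by (\ref{lower}). Then $w=d^2$ also acts by zero, i.e.
$s\otimes h=0$ in $V\otimes_R H$ for all $h\in H$. Pairing with
$V^{\vee}$ gives $IH=0$. Therefore $H\in\Coh(\uU)$, and the proposition
follows.
\end{proof}

\subsection{The singular support quotient}
For an $A_{\epsilon}$-module $M$, we define the $A[t^{\pm1}]$-module
\begin{align*}
\Upsilon(M)=(M[t^{\pm1}],\ d_M+t\epsilon).
\end{align*}
This is the tensor product with the bimodule $\Upsilon(A_{\epsilon})$,
so it has a dg right adjoint $\Xi$. Explicitly,
\begin{align*}
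\Xi(N)=(N\oplus\xi N,\ d_N-t\epsilon),\quad \epsilon(n+\xi n')=n',
\end{align*}
where $\xi$ is a symbol of degree one which anticommutes with $d_N$ and
$V^{\vee}$. Indeed, a degree zero $A$-linear map $f\colon M\to N$ extends
uniquely to an $A[t^{\pm1}]$-linear map $\Upsilon(M)\to N$. It also lifts
uniquely to an $A_{\epsilon}$-linear map $M\to\Xi(N)$, namely
$m\mapsto f(m)+\xi f(\epsilon m)$. Each of these two maps is closed if
and only if $d_Nf=fd_M+tf\epsilon$. Both functors are exact and commute
with direct sums, so they descend to an adjoint pair between
$\Dco(A_{\epsilon})$ and $\Dco(A[t^{\pm1}])$.

\begin{prop}\label{prop:Ups}
The functor $\Upsilon$ induces an equivalence
\begin{align*}
\Upsilon\colon\Ind\Dbc(\fU_{\epsilon})/\Ind\cC
\stackrel{\sim}{\to}\Dco(A[t^{\pm1}]).
\end{align*}
Its quasi-inverse is $q\circ\Xi$, where $q$ is the quotient functor.
\end{prop}
\begin{proof}
For $H\in\Coh(\uU)$, the module $\Upsilon(H\otimes_{\C}\C[\epsilon])$ is
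a shifted cone of the isomorphism
$t\colon H[t^{\pm1}]\to H[t^{\pm1}][2]$. So $\Upsilon$ annihilates
$\Ind\cC$ by (\ref{gen:C}). It remains to show that the counit is
invertible, and that the unit becomes invertible after applying $q$.

We first consider the counit. Writing $u$ for the variable adjoined by
$\Upsilon$, we have
\begin{align*}
\Upsilon\Xi(N)=\bigl((N\oplus\xi N)[u^{\pm1}],\ d_N+(u-t)\epsilon\bigr),
\end{align*}
and the counit sends $(n+\xi n')u^k$ to $t^kn$. This is the natural map
from the cone of $u-t$ to its cokernel in the short exact sequence
\begin{align*}
0\to N[u^{\pm1}][-2]\xrightarrow{u-t}N[u^{\pm1}]
\xrightarrow{u\mapsto t}N\to0 .
\end{align*}
So it is an isomorphism in the coderived category.

By (\ref{gen:ind}) and d\'evissage, it suffices to consider the unit at
$H\in\Coh(\uU)$. We have $\Xi\Upsilon(H)=H\otimes_{\C}T$, where the Tate
complex $T$ is the $\C[\epsilon]$-module with basis $t^k$, $\xi t^k$ for
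$k\in\Z$, and
\begin{align*}
\epsilon(\xi t^k)=t^k,\quad d(\xi t^k)=-t^{k+1},\quad
\epsilon(t^k)=d(t^k)=0 .
\end{align*}
The unit is $h\mapsto h\otimes1$. Let $T_n\subset T$ be the submodule
spanned by $t^k$, $\xi t^k$ for $k\ge-n$. The map $H\to H\otimes T_0$ is
a quasi-isomorphism of bounded below modules, so it is invertible in
$\Dco(A_{\epsilon})$ by Theorem~\ref{thm:Pos} (iii). The cone of the
unit is therefore isomorphic to $H\otimes(T/T_0)$. Each $T_{n+1}/T_n$ is
a shift of $\C[\epsilon]$, so this cone lies in $\Ind\cC$ by (\ref{tel})
and (\ref{gen:C}).
\end{proof}

In particular $\Upsilon$ is essentially surjective, and (\ref{gen:ind})
gives
\begin{align}\label{gen:co}
\Dco(A[t^{\pm1}])=\Loc(H[t^{\pm1}] : H\in\Coh(\uU)).
\end{align}

\subsection{Koszul duality via coderived categories}
Consider the Koszul factorization
\begin{align*}
K=\Bigl(S\otimes_R A,\ 1\otimes d_A+\sum_i x_i\otimes\theta_i\Bigr).
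\end{align*}
Its differential squares to $\sum_i\langle s,\theta_i\rangle x_i=w$, and
satisfies the Leibniz rule for the right action of $A$. So we have the
tensor-Hom adjoint pair of dg-functors
\begin{align*}
\Phi(N)=K\otimes_A N,\quad \Psi^{\Z/2}(P)=\Hom_S(K,P)
\end{align*}
between $A[t^{\pm1}]$-modules and $(S[t^{\pm1}],w)$-modules, where $t$
acts through $N$ and $P$. The underlying graded modules are
$S\otimes_R N$ and $\bigwedge V\otimes_R P$. Thus both functors are exact
and commute with direct sums, and the adjunction descends to the
coderived categories.

\begin{prop}\label{prop:Phi}
The functor
$\Phi\colon\Dco(A[t^{\pm1}])\to\MF^{\Z/2}_{\qcoh}(V^{\vee},w)$ is
fully-faithful.
\end{prop}
\begin{proof}
We show that the unit is invertible. By (\ref{gen:co}) and d\'evissage,
it suffices to do so at $H[t^{\pm1}]$ for $H\in\Coh(\uU)$. We have
$K\otimes_A H=S\otimes_R H$ with zero differential. The unit is obtained
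by applying $(-)[t^{\pm1}]$ to the map of $\Z$-graded $A$-modules
\begin{align}\label{unit}
H\to\Hom_S(K,S\otimes_R H)
={\textstyle\bigwedge}V\otimes_R S\otimes_R H,\quad
h\mapsto1\otimes1\otimes h .
\end{align}
Since $d_A(A)\subset IA$ and $IH=0$, the term $d_A$ does not contribute
to the differential of the target. Up to sign, what remains is the
Koszul differential $\sum_i\iota_{\theta_i}\otimes x_i$, where $\iota$
denotes contraction. As a complex, the cokernel of (\ref{unit}) is
therefore the direct sum over $m>0$ of the Koszul complexes
\begin{align*}
0\to{\textstyle\bigwedge^m}V\to{\textstyle\bigwedge^{m-1}}V\otimes_R V
\to\cdots\to\Sym^mV\to0,
\end{align*}
tensored with $H$. These are bounded exact complexes of projective
$R$-modules, so they remain exact after tensoring. Hence (\ref{unit}) is
a quasi-isomorphism.

The target of (\ref{unit}) is bounded below, as
$\bigwedge^jV\otimes\Sym^kV\otimes H$ has degree $j+2k$. So the cone of
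(\ref{unit}) is a coacyclic $A$-module by Theorem~\ref{thm:Pos} (iii).
The functor $(-)[t^{\pm1}]$ is exact and commutes with direct sums, so
the cone of the unit is also coacyclic.
\end{proof}

\subsection{Proof of the main theorem}
We set $\Psi_{\epsilon}=q\circ\Xi\circ\Psi^{\Z/2}$. Combining the three
propositions, we obtain the following:

\begin{thm}\label{thm:main}
In the commutative diagram
\begin{align*}
\xymatrix{
\Dbc(\fU_{\epsilon})/\cC\ar[r]^-{\Upsilon}\ar[d] &
\Dabs(\oO_{\fU}\modu^{\Z/2}_{\mathrm{fg}})\ar[r]^-{\Phi}\ar[d] &
\MF^{\Z/2}_{\coh}(V^{\vee},w)\ar[d]\\
\Ind\Dbc(\fU_{\epsilon})/\Ind\cC\ar[r]^-{\Upsilon} &
\Dco(\oO_{\fU}\modu^{\Z/2})\ar[r]^-{\Phi} &
\MF^{\Z/2}_{\qcoh}(V^{\vee},w),
}
\end{align*}
the vertical arrows are fully-faithful and the horizontal arrows are
equivalences. Consequently $\Psi_{\epsilon}$, $\Upsilon$ and
$\Psi^{\Z/2}$ satisfy all the assertions of Theorem~\ref{thm:intro}.
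\end{thm}
\begin{proof}
The vertical arrows are fully-faithful by Theorem~\ref{thm:Nee} (ii) and
Theorem~\ref{thm:Pos} (i). The bottom row restricts to the top row,
since $\Upsilon$ and $\Phi$ preserve finitely generated modules. By
Propositions~\ref{prop:Ups} and~\ref{prop:Phi}, all the horizontal arrows
are fully-faithful, and the bottom $\Upsilon$ is an equivalence.

The essential image of the top composition is thus a triangulated
subcategory. It contains $\Phi\Upsilon(H)=S[t^{\pm1}]\otimes_R H$ for
every $H\in\Coh(\uU)$, so it is the whole category by
Proposition~\ref{prop:gen}. Hence the top $\Phi$ is an equivalence, and
then so is the top $\Upsilon$. The essential image of the bottom $\Phi$
is closed under shifts, cones and direct sums, and contains the compact
generators $\MF^{\Z/2}_{\coh}(V^{\vee},w)$. So the bottom $\Phi$ is also
an equivalence.

It follows that the right adjoint $\Psi^{\Z/2}$ is a quasi-inverse of
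$\Phi$. By Proposition~\ref{prop:Ups}, $\Psi_{\epsilon}$ is a
quasi-inverse of $\Phi\circ\Upsilon$, and
$\Upsilon\circ\Psi_{\epsilon}\cong\Psi^{\Z/2}$. This gives the two
equivalences of Theorem~\ref{thm:intro} and the commutativity of
(\ref{dia:intro}). The left column of (\ref{dia:intro}) is the inverse
of the top row above. The right column is the restriction of
$\Psi^{\Z/2}$ to compact objects, by Theorem~\ref{thm:Pos} (i) and
Theorem~\ref{thm:Nee} (i). Finally, up to the equivalence $\Upsilon$ in
the top row above, each row of (\ref{dia:intro}) is the inclusion of a
category into its idempotent completion. So it is fully-faithful with
dense image.
\end{proof}

\begin{rmk}
Setting $t=1$, the factorization $\Phi\Upsilon(M)$ is $S\otimes_R M$
with differential $d_M+\epsilon+\sum_i x_i\otimes\theta_i$. This is the
formula given in~\cite[Lemma~3.10]{Tod} for the quasi-inverse of
$\Psi_{\epsilon}$. So our equivalences agree with those of~\cite{Tod}.
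\end{rmk}

\begin{rmk}\label{rmk:graded}
With the variable $t$ omitted, the proof of Proposition~\ref{prop:Phi}
shows that $K\otimes_A(-)\colon\Dco(A)\to\Dco(S,w)$ is fully-faithful.
Likewise the proof of Proposition~\ref{prop:gen} shows that
$\Dfg(S,w)=\langle S\otimes_R H : H\in\Coh(\uU)\rangle$. Thus we recover
the equivariant duality
$\Dbc(\fU)\simeq\MF^{\C^{\ast}}_{\coh}(V^{\vee},w)$.
\end{rmk}

\begin{exam}
We trace the proof in the example studied in~\cite[Section~3]{Tod}. Let
$R=V=\C$ and $s=0$, so that $A=\C[\theta]$ and $S=\C[x]$. The skyscraper
sheaf $\oO_y$ at $y\in\mathbb{A}^1$ is homogenized by $S[t]/(x-yt)$,
which has the projective model
\begin{align*}
Q=S[t]e_0\oplus S[t]e_1,\quad \deg e_i=i,\quad
de_0=0,\quad de_1=(x-yt)e_0 .
\end{align*}
The filtration in Proposition~\ref{prop:gen} is $S[t]e_0\subset Q$. We
have $\oO_y\cong\Phi\Upsilon(M)$ for $M=\C e_0\oplus\C e_1$ with $d_M=0$,
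$\theta e_1=e_0$ and $\epsilon e_1=-ye_0$. For $y\neq0$, the module
$\Upsilon(M)$ is acyclic but non-zero in the coderived category. This is
why the quasi-isomorphism (\ref{unit}) is checked before adjoining
$t^{\pm1}$.
\end{exam}

\begin{thebibliography}{Tod21}

\bibitem[AG15]{AG}
D.~Arinkin and D.~Gaitsgory, \emph{Singular support of coherent sheaves
and the geometric Langlands conjecture}, Selecta Math. (N.S.)
\textbf{21} (2015), 1--199.

\bibitem[BW15]{BW}
J.~Burke and M.~E.~Walker, \emph{Matrix factorizations in higher
codimension}, Trans. Amer. Math. Soc. \textbf{367} (2015), 3323--3370.

\bibitem[EP15]{EP}
A.~I.~Efimov and L.~Positselski, \emph{Coherent analogues of matrix
factorizations and relative singularity categories}, Algebra Number
Theory \textbf{9} (2015), 1159--1292.

\bibitem[Eis80]{Eis}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with
an application to group representations}, Trans. Amer. Math. Soc.
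\textbf{260} (1980), 35--64.

\bibitem[Hir17]{Hir}
Y.~Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's theorem for
gauged Landau-Ginzburg models}, Compos. Math. \textbf{153} (2017),
973--1007.

\bibitem[Isi13]{Isik}
M.~U.~Isik, \emph{Equivalence of the derived category of a variety with
a singularity category}, Int. Math. Res. Not. (2013), no.~12,
2787--2808.

\bibitem[LP25]{LP}
J.~Liu and J.~Pollitz, \emph{Classifying thick subcategories over a
Koszul complex via the curved BGG correspondence}, arXiv:2502.13806.

\bibitem[MR10]{MR}
I.~Mirkovi\'c and S.~Riche, \emph{Linear Koszul duality}, Compos. Math.
\textbf{146} (2010), 233--258.

\bibitem[Nee92]{Nee}
A.~Neeman, \emph{The connection between the $K$-theory localization
theorem of Thomason, Trobaugh and Yao and the smashing subcategories of
Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25}
(1992), 547--566.

\bibitem[Pos11]{Pos}
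L.~Positselski, \emph{Two kinds of derived categories, Koszul duality,
and comodule-contramodule correspondence}, Mem. Amer. Math. Soc.
\textbf{212} (2011), no.~996.

\bibitem[Pre11]{Pre}
A.~Preygel, \emph{Thom-Sebastiani and duality for matrix
factorizations}, arXiv:1101.5834.

\bibitem[Sha69]{Sha}
J.~Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra
\textbf{12} (1969), 453--470.

\bibitem[Shi12]{Ship}
I.~Shipman, \emph{A geometric approach to Orlov's theorem}, Compos.
Math. \textbf{148} (2012), 1365--1389.

\bibitem[Tod19]{TodDT}
Y.~Toda, \emph{Categorical Donaldson-Thomas theory for local surfaces},
arXiv:1907.09076.

\bibitem[Tod21]{Tod}
Y.~Toda, \emph{Categorical Donaldson-Thomas theory for local surfaces:
$\mathbb{Z}/2$-periodic version}, arXiv:2106.05493.

\end{thebibliography}

\end{document}
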